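\documentclass[11pt,a4paper]{amsart}

\usepackage{amssymb,amsmath}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\Cstar}{\CC^\times}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FM}{\mathbb{FM}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\tX}{\widetilde{X}}
\newcommand{\tcX}{\widetilde{\cX}}
\newcommand{\tU}{\widetilde{U}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\tch}{\widetilde{\operatorname{ch}}}
\newcommand{\tTd}{\widetilde{\operatorname{Td}}}
\DeclareMathOperator{\Hom}{Hom}
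\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Localization and Derived Equivalence for Toric Stacks]{Elementary Proofs of Localization and Derived Equivalence for Toric Deligne--Mumford Stacks}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Coates, Iritani, Jiang and Segal showed that the Fourier--Mukai functor of a crepant toric wall-crossing is an equivariant derived equivalence. They also established $K$-theoretic localization and equivariant Riemann--Roch for semi-projective toric Deligne--Mumford stacks. We give short proofs of these results in the same generality. The equivalence needs only Hilbert's syzygy theorem, a Koszul complex and a degree count for monomials. Localization reduces to a statement about one maximal ideal.
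\end{abstract}

\maketitle

\section{Introduction}

We give elementary proofs of the three results of Coates--Iritani--Jiang--Segal~\cite{CIJS}: the Localization Theorem (Theorem~\ref{thm:loc}), the equivariant Hirzebruch--Riemann--Roch formula (Corollary~\ref{cor:HRR}), and the equivariant derived equivalence across a crepant wall (Theorem~\ref{thm:FM}). These results are inputs to the proof of the toric Crepant Transformation Conjecture~\cite{CIJ}. The hypotheses are unchanged. Our stacks are the toric Deligne--Mumford stacks~\cite{BCS} that have a torus-fixed point and a semi-projective coarse moduli space. Equivalently, they are the Deligne--Mumford GIT quotients of $\CC^m$ by a torus~\cite[\S4]{CIJ}. They need not be compact, and the generic stabilizer need not be trivial.

Localization in equivariant $K$-theory goes back to Atiyah and G.~Segal~\cite{AS,GSegal}, and the proof in~\cite{CIJS} rests on Thomason's concentration theorem~\cite{Thomason}. In \S\ref{sec:loc} we replace that theorem by a direct check that the classes of the fixed points generate the unit ideal. The check uses the relations from the Stanley--Reisner presentations of Vezzosi--Vistoli~\cite{VV} and Borisov--Horja~\cite{BH}, and it resembles the analysis of maximal ideals in~\cite{BH}. We need only that these relations hold, and not that they give a presentation. The passage from localization to Riemann--Roch is the classical character computation~\cite{AS,Kawasaki}, which we carry out as in~\cite{CIJS}.

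The derived equivalence was proved for standard flops by Bondal--Orlov~\cite{BO}, and non-equivariantly for toric orbifolds by Kawamata. In~\cite[\S5]{K1} Kawamata composes the functor with its adjoints, which come from duality. In~\cite[Theorem~4.2]{K2} he separates four cases, compares Ext groups of line bundles on the two sides by means of a vanishing theorem, and obtains essential surjectivity from the Serre functor. The equivariant proof in~\cite{CIJS} starts from the window theorem of Halpern-Leistner~\cite{HL} and Ballard--Favero--Katzarkov~\cite{BFK}, which grew out of~\cite{HHP,ESegal}, and identifies the functor with a window equivalence. That comparison also appears in~\cite[\S3.1]{HLS} and, for standard flops, in~\cite{ADM}.

Our proof, in \S\ref{sec:FM}, is closest to Kawamata's. It uses two lemmas that are in substance his, and which we prove from scratch. The first says that the line bundles with weights in a certain range generate the derived category (see \cite[\S4]{K2}; the idea goes back to Beilinson~\cite{Beilinson}). The second says that small non-negative multiples of the exceptional divisor of the common blow-up push forward to the structure sheaf (see \cite[Lemma~5.8]{K1}). The simplification is that nothing more is needed. Applied to one blow-down, the second lemma shows that the functor takes generators to generators. Applied to the other, it shows that the functor is bijective on morphisms. We thus use no window theorem, no duality and no case distinction, and we compute no Ext groups. The device of comparing morphisms on the common blow-up is already present in~\cite{BO}.

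\section{The Statement of Riemann--Roch}
\label{sec:HRR}

Let $X$ be a Deligne--Mumford GIT quotient of $\CC^m = \Spec \CC[z_1,\dots,z_m]$ by a torus $K$, with the induced action of $T = (\Cstar)^m$; details are in \S\ref{sec:GIT}. Let $K^0_T(X)$ be the Grothendieck ring of $T$-equivariant vector bundles. Write $e^{\lambda_i}$ for the character by which $T$ acts on the function $z_i$, and set:
\begin{align*}
\ZZ[T] &= \ZZ[e^{\pm\lambda_1},\dots,e^{\pm\lambda_m}], &
F &= \Frac \ZZ[T], &
\Lambda &= \ZZ[\![e^{\lambda_1},\dots,e^{\lambda_m}]\!][e^{-\lambda_1},\dots,e^{-\lambda_m}].
\end{align*}
The coarse moduli space of $X$ is projective over $\Spec \CC[z]^K$. The cohomology groups of an equivariant bundle are therefore finitely generated $\CC[z]^K$-modules, and have characters in $\Lambda$. The alternating sum of these characters defines a $\ZZ[T]$-linear map $\chi \colon K^0_T(X) \to \Lambda$.

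On each component of the inertia stack $IX$, an equivariant bundle $V$ splits into eigenbundles for the tautological automorphism. Let $w_j$ run over the equivariant Chern roots of these eigenbundles, and let $\zeta_j$ be the corresponding eigenvalues. The orbifold Chern character and Todd class are given on that component by:
\begin{equation}
\label{eq:chTd}
\tch(V) = \sum_j \zeta_j e^{w_j}, \qquad\qquad
\tTd(V) = \frac{\prod_{j : \zeta_j = 1} w_j}{\prod_j \big(1 - \zeta_j^{-1} e^{-w_j}\big)}.
\end{equation}
The stack $X$ has finitely many fixed points $x_\delta \cong BG_\delta$, and each $G_\delta$ is finite abelian. Let $N_\delta$ be the normal bundle of $x_\delta$, and $N_\delta^g$ the subbundle fixed by $g \in G_\delta$. Since $X$ may be non-compact, integration is defined by the fixed point formula
\begin{equation}
\label{eq:integral}
\int_{IX} \beta = \sum_\delta \frac{1}{|G_\delta|} \sum_{g \in G_\delta} \frac{\beta|_{(x_\delta,g)}}{e_T(N_\delta^g)},
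\end{equation}
where $e_T$ is the equivariant Euler class. The Hirzebruch--Riemann--Roch formula of~\cite{CIJS} reads:
\begin{equation}
\label{eq:HRR}
\chi(V) = \int_{IX} \tch(V) \cup \tTd(TX).
\end{equation}
It asserts that $\chi(V)$ lies in $F$, and that the two sides have the same expansion into homogeneous rational functions of $\lambda$. To expand an element of $F$, one substitutes $s\lambda$ for $\lambda$ and takes the Laurent series at $s=0$.

\section{Localization from the Unit Ideal}
\label{sec:loc}

In this section we prove the Localization Theorem and deduce~\eqref{eq:HRR}.

\subsection{GIT Data}
\label{sec:GIT}

Let $K = (\Cstar)^r$, with cocharacter lattice $\LL$, act on $\CC^m$ through characters $D_1,\dots,D_m \in \LL^\vee$. For $I \subset \{1,\dots,m\}$, let $\sigma_I \subset \LL^\vee \otimes \RR$ be the closed cone spanned by the $D_i$ with $i \in I$. Write $\supp z = \{i : z_i \neq 0\}$ and $\CC^I = \{z : \supp z \subset I\}$. A stability condition $\omega \in \LL^\vee \otimes \RR$ determines:
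\begin{align*}
U_\omega &= \{ z \in \CC^m : \omega \in \sigma_{\supp z} \}, & X_\omega &= [U_\omega/K].
\end{align*}
The standing assumption of~\cite{CIJS}, which makes $X_\omega$ a non-empty Deligne--Mumford stack, is:
\begin{equation}
\label{eq:DM}
\text{$U_\omega \neq \varnothing$, and $\{D_i : i \in I\}$ spans $\LL^\vee \otimes \RR$ whenever $\omega \in \sigma_I$.}
\end{equation}
Let $\Fix_\omega$ be the set of subsets $\delta$ such that $\omega \in \sigma_\delta$ and $|\delta| = r$. For such $\delta$ we have $U_\omega \cap \CC^\delta = (\Cstar)^\delta$. The substacks $x_\delta = [(\Cstar)^\delta/K]$ are the $T$-fixed points of $X_\omega$, and we write $i_\delta \colon x_\delta \to X_\omega$ for the inclusions.

\subsection{The Localization Theorem}

Put $\lambda_{-1} N_\delta^\vee = \sum_j (-1)^j \bigwedge^j N_\delta^\vee$.

\begin{theorem}
\label{thm:loc}
Assume~\eqref{eq:DM}. Then $\lambda_{-1} N_\delta^\vee$ is invertible in $K^0_T(x_\delta) \otimes_{\ZZ[T]} F$ for each $\delta \in \Fix_\omega$, and every element $\alpha$ of $A := K^0_T(X_\omega) \otimes_{\ZZ[T]} F$ satisfies:
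\[
\alpha = \sum_{\delta \in \Fix_\omega} (i_\delta)_\star \left( \frac{i_\delta^\star \alpha}{\lambda_{-1} N_\delta^\vee} \right).
\]
\end{theorem}

\begin{proof}
Let $R_i$ be the equivariant line bundle of which $z_i$ is an invariant section. It is given by the character $(\theta,k) \mapsto \theta_i D_i(k)$ of $T \times K$. By the Koszul resolution,
\[
\kappa_I := \prod_{i \notin I} (1 - R_i^{-1}) \in A
\]
is the class of the structure sheaf of $U_\omega \cap \CC^I$. Thus $\kappa_I = 0$ unless $\omega \in \sigma_I$, and $\kappa_\delta = (i_\delta)_\star 1$ for $\delta \in \Fix_\omega$.

We claim that the $\kappa_\delta$ generate the unit ideal. Let $\fm \subset A$ be a maximal ideal, and let $I = \{ i : R_i \equiv 1 \bmod \fm\}$. No factor of $\kappa_I$ lies in $\fm$, so $\kappa_I \notin \fm$. In particular $\kappa_I \ne 0$, and so $\omega \in \sigma_I$. Suppose that there were a non-trivial integer relation $\sum_{i \in I} n_i D_i = 0$. Then $q = \prod_{i \in I} R_i^{n_i}$ would be a non-trivial character of $T$, and $\fm$ would contain the non-zero element $1-q$ of the field $F$. This is impossible, so $|I| = r$ by~\eqref{eq:DM}. Hence $I \in \Fix_\omega$ and $\kappa_I \notin \fm$, which proves the claim.

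Now write $1 = \sum_\delta b_\delta \kappa_\delta$ with $b_\delta \in A$. Distinct fixed points are disjoint, and $N_\delta = \bigoplus_{i \notin \delta} i_\delta^\star R_i$. Restricting to $x_\delta$ therefore gives $1 = i_\delta^\star b_\delta \cdot \lambda_{-1} N_\delta^\vee$, so $i_\delta^\star b_\delta$ is the required inverse. Finally, the projection formula gives $\alpha = \sum_\delta \alpha b_\delta \kappa_\delta = \sum_\delta (i_\delta)_\star (i_\delta^\star \alpha \cdot i_\delta^\star b_\delta)$.
\end{proof}

\begin{example}
For $\PP^1$ the ratio $q = R_2/R_1$ is a character of $T$, and the claim is witnessed by the identity $\kappa_{\{2\}} - q\,\kappa_{\{1\}} = 1-q$.
\end{example}

\begin{corollary}
\label{cor:HRR}
Formula~\eqref{eq:HRR} holds for every $T$-equivariant vector bundle $V$ on $X_\omega$.
\end{corollary}

\begin{proof}
Extend $\chi$ to an $F$-linear map $A \to \Frac \Lambda$. Theorem~\ref{thm:loc} gives
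\[
\chi(V) = \sum_\delta \chi\big(i_\delta^\star V/\lambda_{-1} N_\delta^\vee\big),
\]
and the right-hand side lies in $F$. Equivariant bundles on $x_\delta$ are representations of the stabilizer $T_\delta \subset T \times K$ of a point of $(\Cstar)^\delta$. This group is an extension of $T$ by $G_\delta$, so $\Lie T_\delta = \Lie T$. For $g \in G_\delta$, let $\tr_g$ be the trace of $g \exp(\xi)$, viewed as a function of $\xi \in \Lie T$. It extends to an $F$-algebra homomorphism from $K^0_T(x_\delta) \otimes_{\ZZ[T]} F$ to the meromorphic functions on $\Lie T$. On $x_\delta$ the map $\chi$ takes the character of the $G_\delta$-invariants, so it equals $|G_\delta|^{-1} \sum_g \tr_g$. The Chern roots at $x_\delta$ are the weights of $\Lie T_\delta$, so~\eqref{eq:chTd} gives:
\[
\tr_g \left( \frac{i_\delta^\star V}{\lambda_{-1} N_\delta^\vee} \right)
= \frac{\big(\tch(V) \cup \tTd(TX_\omega)\big)\big|_{(x_\delta,g)}}{e_T(N_\delta^g)}.
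\]
Averaging over $g$ and summing over $\delta$ produces the integral~\eqref{eq:integral}.
\end{proof}

\section{Wall-Crossing and the Common Blow-Up}
\label{sec:wall}

In this section we recall the diagram $X_+ \leftarrow \tX \to X_-$ of \cite[\S4]{CIJS} and \cite[\S6.3]{CIJ}, and write it in co-ordinates.

The \emph{chambers} are the components of the complement in $\LL^\vee \otimes \RR$ of the cones $\sigma_J$ with $|J|<r$. By Carath\'eodory's theorem the boundary of any $\sigma_I$ is disjoint from the chambers, so $\sigma_I$ contains every chamber that it meets. Let $C_+$ and $C_-$ be chambers whose closures share a facet, and let $\omega_\pm \in C_\pm$ satisfy~\eqref{eq:DM}. Put $U_\pm = U_{\omega_\pm}$ and $X_\pm = [U_\pm/K]$. Fix $\omega_0$ in the relative interior of the facet, and let $e \in \LL$ be the primitive normal to the facet that is positive on $C_+$. Near $\omega_0$, the chamber $C_\pm$ coincides with the half-space where $\pm e > 0$. Set:
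\begin{align*}
a_i^\pm &= \max(\pm D_i \cdot e, 0), & M_\pm &= \{ i : a_i^\pm > 0 \}, & M_0 &= \{ i : D_i \cdot e = 0\}.
\end{align*}
For every $I$ we have:
\begin{equation}
\label{eq:sides}
\omega_\pm \in \sigma_I \iff \text{$\omega_0 \in \sigma_I$ and $I$ meets $M_\pm$.}
\end{equation}
Indeed, if $\omega_\pm \in \sigma_I$ then $\sigma_I$ contains the closure of $C_\pm$, and $I$ meets $M_\pm$ because $\pm\omega_\pm \cdot e > 0$. Conversely, adding to $\omega_0$ a small positive multiple of $D_i$, with $i \in I \cap M_\pm$, gives a point of $\sigma_I \cap C_\pm$. In particular $M_+$ and $M_-$ are non-empty. The wall-crossing is \emph{crepant} if $\sum_i D_i \cdot e = 0$. We assume this, and put:
\[
d = \sum_i a_i^+ = \sum_i a_i^-.
\]

Let $K \times \Cstar$ act on $\CC^m \times \CC$ by:
\begin{equation}
\label{eq:action}
(g,s) \cdot (z,t) = \Big( \big(D_i(g)\, s^{-a_i^+} z_i\big)_i ,\; st \Big).
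\end{equation}
The common blow-up is $\tX = [\tU/(K \times \Cstar)]$, where $\tU$ is the semistable locus for the stability condition $(\omega_0,-\varepsilon)$ and $\varepsilon>0$ is sufficiently small. The blow-downs $f_\pm \colon \tX \to X_\pm$ are induced by the following maps $\pi_\pm$, which are equivariant for the homomorphisms $\rho_\pm$:
\begin{equation}
\label{eq:maps}
\pi_\pm(z,t) = \big( t^{a_i^\mp} z_i \big)_i, \qquad \rho_+(g,s) = g\, e(s)^{-1}, \qquad \rho_-(g,s) = g.
\end{equation}

\begin{example}
The weights $(1,1,-1,-1)$ give the Atiyah flop, with $d=2$. Here $\pi_-(z,t) = (tz_1,tz_2,z_3,z_4)$ and $\pi_+(z,t) = (z_1,z_2,tz_3,tz_4)$. The set $\tU$ is defined by $(z_1,z_2) \neq 0$ and $(z_3,z_4) \neq 0$.
\end{example}

In general $\tU$ has the following familiar description, which we check for completeness.

\begin{lemma}
\label{lem:charts}
For either sign, $\tU = \big\{ (z,t) \in \pi_\pm^{-1}(U_\pm) : \text{$z_i \neq 0$ for some $i \in M_\mp$} \big\}$.
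\end{lemma}

\begin{proof}
Let $I = \supp z$. Put $I' = I$ if $t \neq 0$, and $I' = I \cap M_0$ if $t=0$. We show that both sides are defined by the condition:
\begin{equation}
\label{eq:condition}
\text{$\omega_0 \in \sigma_{I'}$, and $I$ meets both $M_+$ and $M_-$.}
\end{equation}
The support of $\pi_\pm(z,t)$ is $I$ if $t \neq 0$, and $I \setminus M_\mp$ if $t=0$. As $\omega_0 \cdot e = 0$, the corresponding cone contains $\omega_0$ exactly when $\sigma_{I'}$ does. So~\eqref{eq:sides} deals with the right-hand side.

For the left-hand side, consider all expressions $\omega_0 = \sum_{i \in I} c_i D_i$ with $c_i \geq 0$. The numbers $\sum c_i a_i^+ = \sum c_i a_i^-$ form a closed, possibly empty, interval $H \subset [0,\infty)$. By definition $(z,t) \in \tU$ means that $H$ meets $[\varepsilon,\infty)$ if $t \neq 0$, and that $\varepsilon \in H$ if $t = 0$. For small $\varepsilon$ this says that $H$ contains a positive number, and also contains $0$ if $t=0$. Now $0 \in H$ if and only if $\omega_0 \in \sigma_{I \cap M_0}$. If $H$ contains a positive number, then $\omega_0 \in \sigma_I$ and $I$ meets both $M_+$ and $M_-$. Conversely, these conditions and~\eqref{eq:sides} give $C_+ \cup C_- \subset \sigma_I$. Then $\omega_0$ is interior to $\sigma_I$, so we can take all $c_i>0$, and $H$ contains a positive number.
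\end{proof}

\section{The Fourier--Mukai Functor is an Equivalence}
\label{sec:FM}

Let $K \to G \to T$ be any factorization of the homomorphism $(D_1,\dots,D_m)$ through a torus $G$. We regard the $D_i$ as characters of $G$, and $e$ as a cocharacter of $G$. Formulas~\eqref{eq:action} and~\eqref{eq:maps} then define stacks and morphisms:
\begin{align*}
\cX_\pm &= [U_\pm/G], & \tcX &= [\tU/(G \times \Cstar)], & f_\pm &\colon \tcX \to \cX_\pm.
\end{align*}
We write $D^b$ for the bounded derived category of coherent sheaves. All functors are derived.

\begin{theorem}
\label{thm:FM}
The functor $\FM = (f_+)_\star (f_-)^\star \colon D^b(\cX_-) \to D^b(\cX_+)$ is an equivalence.
\end{theorem}

The case $G = T$ is the theorem of~\cite{CIJS}, for then $D^b(\cX_\pm)$ is the $Q$-equivariant derived category of $X_\pm$, where $Q = [T/K]$. The cases $G = T \times K$ and $G = K$ are the $T$-equivariant and non-equivariant statements.

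\subsection{Generators}

A character $p$ of $G$ defines a line bundle $L_\pm(p)$ on $\cX_\pm$, normalized so that $z_i$ is a section of $L_\pm(D_i)$. We call $p \cdot e$ its \emph{weight}.

\begin{lemma}
\label{lem:generate}
The line bundles $L_\pm(p)$ with $0 \leq p \cdot e < d$ generate $D^b(\cX_\pm)$ as a triangulated category.
\end{lemma}

\begin{proof}
Since $U_\pm$ is open in $\CC^m$, a coherent sheaf on $\cX_\pm$ comes from a finitely generated $\CC[z]$-module graded by the characters of $G$: take a large enough finitely generated graded submodule of its sections over $U_\pm$. By Hilbert's syzygy theorem\footnote{The grading need not be positive. The Gr\"obner basis proof \cite[Corollary~15.11]{Eisenbud} respects any grading for which the variables are homogeneous.} this module has a finite resolution by graded free modules of finite rank. So the $L_\pm(p)$, with $p$ arbitrary, generate.

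By~\eqref{eq:sides}, the sections $z_i$ with $i \in M_\pm$ have no common zero on $U_\pm$, so their Koszul complex is exact. Its two end terms are line bundles whose weights differ by $d$, and all other summands have weights strictly in between. By twisting, we can place any $L_\pm(p)$ at either end. A line bundle of weight $k \geq d$ is therefore generated by those with weights in $[k-d,k)$, and one of weight $k<0$ by those with weights in $(k,k+d]$. The lemma follows by induction on the distance from $k$ to $\{0,\dots,d-1\}$.
\end{proof}

\subsection{Multiples of the Exceptional Divisor}

Let $E \subset \tcX$ be the divisor $t=0$. The line bundle $\cO(E)$ corresponds to the character $(g,s) \mapsto s$, and $f_\pm^\star L_\pm(p)$ corresponds to $p \circ \rho_\pm$. Thus~\eqref{eq:maps} gives:
\begin{equation}
\label{eq:twist}
f_-^\star L_-(p) = f_+^\star L_+(p) \otimes \cO\big( (p \cdot e) E \big).
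\end{equation}

\begin{lemma}
\label{lem:push}
For $0 \leq k < d$, the map $\iota_\pm \colon \cO_{\cX_\pm} \to (f_\pm)_\star \cO(kE)$ defined by the section $t^k$ is an isomorphism.
\end{lemma}

\begin{proof}
The kernel of $\rho_\pm$ is a copy of $\Cstar$. It grades the ring $S = \CC[z,t]$, with $\deg t = 1$ and $\deg z_i = -a_i^\mp$. A monomial $z^c t^b$ has degree $b - \sum_i c_i a_i^\mp$. Hence $\pi_\pm$ identifies $S_0$ with the co-ordinate ring of $\CC^m$, and $S_k = t^k S_0$ for $k \geq 0$.

We may check the statement after the flat base change $U_\pm \to \cX_\pm$, which turns $f_\pm$ into $[\tU/\Cstar] \to U_\pm$. By Lemma~\ref{lem:charts}, the push-forward of $\cO(kE)$ is then the restriction to $U_\pm$ of the degree $k$ part of the \v{C}ech complex
\[
\check{C} = \Big( \bigoplus_{i} S[z_i^{-1}] \to \bigoplus_{i<j} S[z_i^{-1},z_j^{-1}] \to \cdots \Big),
\]
where the indices run over $M_\mp$. The augmented complex $S \to \check{C}$ is the tensor product of the two-term complexes $\CC[z_i] \to \CC[z_i^{\pm 1}]$, $i \in M_\mp$, with the polynomial ring in the other variables. Its cohomology is thus spanned by monomials $z^c t^b$ with $b \geq 0$ and $c_i \leq -1$ for all $i \in M_\mp$. These have degree at least $\sum_i a_i^\mp = d$. So $t^k S_0 = S_k \to \check{C}_k$ is a quasi-isomorphism for $0 \leq k<d$.
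\end{proof}

\subsection{Proof of the Equivalence}

\begin{proof}[Proof of Theorem~\ref{thm:FM}]
Fix a character $p$ whose weight $k = p \cdot e$ lies in $[0,d)$, and write $L_\pm = L_\pm(p)$. By~\eqref{eq:twist}, multiplication by $t^k$ is a map
\[
\tau \colon f_+^\star L_+ \to f_-^\star L_-.
\]
Let $\eta \colon L_+ \to \FM(L_-)$ be its adjoint. The projection formula identifies $\eta$ with $\mathrm{id}_{L_+} \otimes \iota_+$, so $\eta$ is an isomorphism by Lemma~\ref{lem:push}. In view of Lemma~\ref{lem:generate}, this also shows that $\FM$ takes values in $D^b(\cX_+)$.

Now let $B \in D^b(\cX_-)$, and consider the map:
\[
\Hom(L_-,B) \longrightarrow \Hom(f_+^\star L_+, f_-^\star B), \qquad \phi \longmapsto f_-^\star(\phi) \circ \tau.
\]
We describe it in two ways. First, $f_+^\star L_+ = f_-^\star L_- \otimes \cO(-kE)$, so adjunction and the projection formula for $f_-$ turn it into:
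\[
\Hom(L_-,B) \longrightarrow \Hom\big(L_-, B \otimes (f_-)_\star \cO(kE)\big), \qquad \phi \longmapsto \phi \otimes \iota_-.
\]
This is bijective, again by Lemma~\ref{lem:push}. Second, adjunction for $f_+$ turns it into:
\[
\Hom(L_-,B) \longrightarrow \Hom\big(L_+, \FM(B)\big), \qquad \phi \longmapsto \FM(\phi) \circ \eta.
\]
As $\eta$ is an isomorphism, $\FM \colon \Hom(L_-,B) \to \Hom(\FM(L_-),\FM(B))$ is bijective for every $B$.

The objects $L_-$ generate $D^b(\cX_-)$, so $\FM$ is fully faithful by the five lemma. Its essential image is then a triangulated subcategory containing the objects $L_+$, and these generate $D^b(\cX_+)$.
\end{proof}

\begin{remark}
The comparison with grade restriction in~\cite[\S5]{CIJS} played no part above, but it can be recovered quickly. Let $\mathbf{G} \subset D^b([U_{\omega_0}/G])$ consist of the complexes whose derived restriction to the $e$-fixed locus has weights in $[0,d)$. The window theorem~\cite{HL,BFK} says that both restriction functors $\mathbf{G} \to D^b(\cX_\pm)$ are equivalences, and this defines an equivalence $\mathbb{GR} \colon D^b(\cX_-) \to D^b(\cX_+)$. By Lemma~\ref{lem:generate}, $\mathbf{G}$ is generated by the line bundles attached to characters with weights in $[0,d)$.

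The stack $[\pi_+^{-1}(U_+)/(G \times \Cstar)]$ maps to $\cX_+$ by $\pi_+$. It maps to $[U_{\omega_0}/G]$ by $\pi_-$, by the first paragraph of the proof of Lemma~\ref{lem:charts}. Restriction to its open substacks $\tcX$ and $\{t \neq 0\} \cong \cX_+$ gives maps
\[
\FM(B|_{\cX_-}) \longleftarrow (\pi_+)_\star \pi_-^\star B \longrightarrow B|_{\cX_+}
\]
that are natural in $B \in \mathbf{G}$. For a generator of weight $k$, their pull-backs to $U_+$ are given by $\check{C}_k \leftarrow S_k \to S[t^{-1}]_k$, in the notation of Lemma~\ref{lem:push}. The first is a quasi-isomorphism because $k<d$, and the second is an isomorphism because $k \geq 0$. Both maps are therefore isomorphisms for all $B \in \mathbf{G}$, and so $\FM \cong \mathbb{GR}$.
\end{remark}

\end{document}
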